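\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{\bf Limit Laws and Simultaneous Bands for Double Probability Integral Transform Residuals under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Double probability integral transform residuals allow a regression model with a discrete outcome to be assessed with a QQ plot. Their existing theory gives a normal limit at one point of the plot, under density and Lipschitz conditions. We find the limit law of the whole plot without these conditions. For the usual binary, ordinal, and count models, it holds at every regular parameter value and for every covariate distribution with a second moment. The limit is a mixture of Gaussian processes. It is Gaussian when the probability integral transform has no atoms, and it can be non-Gaussian when a continuous covariate has no effect. The empirical process of the residuals has the same limit if and only if the largest group of tied observations has size $o_P(\sqrt n)$. We show that the Kolmogorov band is asymptotically valid and that a multiplier band is asymptotically exact, even along arbitrary sequences of bounded fixed designs. A counterexample shows that our complexity condition on the model cannot be deleted, even for the maximum likelihood estimator.
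\end{abstract}

\section{Introduction}

Binary, ordinal, and count outcomes are common in medicine, insurance, and engineering, and models for them are often judged by a quantile-quantile (QQ) plot of residuals. Such a judgment requires knowing how far the plot can stray from the diagonal when the model is right. For a continuous outcome, the residuals of \citet{cox} are nearly uniform, and the answer goes back to \citet{durbin}. For a discrete outcome they are not uniform unless noise is added \citep{dunn}.

\citet{yang} restored uniformity by applying a second probability integral transform. Theorem 2.1 of that paper shows that the empirical distribution function of the resulting double probability integral transform (DPIT) residuals is asymptotically normal at a fixed point. It assumes that the transform has a bounded density and is uniformly Lipschitz in the parameter. The theorem does not give a band for the plot, and it does not cover the combined residuals recommended there for ordinal outcomes. Its density condition also fails for discrete covariates, and when the continuous covariates have zero coefficients.

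Ties are the main obstacle. The residuals are determined by the order of the fitted transforms. If a positive fraction of the observations are tied under the true parameter, the estimation error decides their order, however large the sample. The fitted order then has no deterministic limit, and the usual step of replacing it by the true order is unavailable.

Several works treat related processes. \citet{kheifets} and \citet{ygn} obtained limit theorems and bootstrap tests based on the nonrandomized transform of \citet{czado}, which differs from the DPIT. \citet{resin} studied the DPIT as a notion of forecast calibration. For binary outcomes, the DPIT plot is close to the cumulative residual plots of \citet{su} and \citet{lin}. The theory of \citet{stute} for such plots, as used by \citet{surjanovic}, requires the true linear predictor to have a continuous distribution. In linear mixed models, \citet{peterlin} allowed the order to depend on the errors by using its exact independence from the residuals under normality. We know of no functional limit theorem for DPIT residuals.

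In this paper, we determine the limit of the whole DPIT plot, with or without ties, in Section \ref{sec:method}. The main idea is that the fitted order converges to a function of the limiting estimation error, which is independent of the limiting residual process. Section \ref{sec:bands} gives simultaneous bands and extends their validity to fixed designs that change arbitrarily with the sample size. Section \ref{sec:examples} contains a non-Gaussian limit and the counterexample, and Section \ref{sec:conc} concludes. The assumptions and proofs are in Appendix \ref{sec:add}.

\section{Double Probability Integral Transform Residuals}\label{sec:method}

Let $Z_i=(X_i,Y_i)$, $i=1,\ldots,n$, be i.i.d.\ copies of $Z=(X,Y)$, where $Y$ is a nonnegative integer. Given $X=x$, the model has probability function $f(y|x,\beta)$ and distribution function $F(y|x,\beta)$, with $\beta$ in an open subset of $\mathbb R^p$. We assume that the model is correct, with true parameter $\beta_0$. The score at $\beta_0$ is $\dot l$, the Fisher information is $I$, and $\hat\beta$ is an efficient estimator.

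\subsection{Count, Ordinal, and Binary Outcomes}

Put $W_\beta(x,y)=F(y|x,\beta)$. For an ordinal or binary outcome with categories $0,\ldots,k_{\max}$, all of positive probability, change the top value to $W_\beta(x,k_{\max})=1+F(0|x,\beta)$. With $W_i=W_{\hat\beta}(Z_i)$, the residuals are
\begin{align}\label{eq:res}
\hat r_i=\frac1{n-1}\sum_{j\ne i}\sum_y 1\{W_{\hat\beta}(X_j,y)\le W_i\}\,f(y|X_j,\hat\beta).
\end{align}
For counts, these are the DPIT residuals of \citet{yang}. For ordinal outcomes, they are that paper's combination of original and altered residuals.

We call the following models \textit{standard}:
\begin{enumerate}
\item Cumulative link models $F(y|x,\beta)=\Lambda(\alpha_y-x'\gamma)$, where $\Lambda$ is a strictly increasing analytic distribution function. These include binary and ordinal logit and probit regression.
\item Poisson and negative binomial regression with mean $\exp(x'\gamma)$, the size parameter being known or unknown.
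\item The zero-inflated versions of the latter, with a logistic model for the excess zeros.
\end{enumerate}

\subsection{The QQ Process}

Let $u_i=n^{-1}\#\{j:W_j\le W_i\}$. Tied observations have the same $u_i$ and the same residual. We define the \textit{QQ process} $Q_n$ on $[0,1]$ by linear interpolation between $(0,0)$ and the points $(u_i,\sqrt n(u_i-\hat r_i))$. Its largest excursion is
$$D_n=\sup_s|Q_n(s)|=\sqrt n\max_i|u_i-\hat r_i|.$$
The process studied by \citet{yang} at a fixed $s$ is
$$R_n(s)=\frac1{\sqrt n}\sum_{i=1}^n\{1(\hat r_i\le s)-s\}.$$
Let $m_n$ be the size of the largest group of equal $W_i$.

\subsection{Large Sample Properties}

To describe the limit, we record the order of two observations at the parameter $\beta$, and their order when $\beta_0$ is approached from the direction $h$:
$$\sigma_\beta(z,\tilde z)=\operatorname{sign}\{W_\beta(z)-W_\beta(\tilde z)\},\qquad \sigma^h(z,\tilde z)=\lim_{\epsilon\downarrow0}\sigma_{\beta_0+\epsilon h}(z,\tilde z).$$
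Let $\tilde Z$ be a copy of $Z$ and let $V$ be uniform on $(0,1)$, all three being independent. For any such order $\sigma$, define
\begin{align}\label{eq:k}
U_\sigma=\Pr\{\sigma(Z,\tilde Z)>0|Z\}+V\Pr\{\sigma(Z,\tilde Z)=0|Z\},\qquad k_s[\sigma](z)=\Pr(U_\sigma\le s|Z=z).
\end{align}
This is the transform of \citet{czado}, applied at the second layer. For a bounded function $k$, put
$$c_k=\E\{k(Z)\dot l(Z)\},\qquad \psi_k(x,y)=k(x,y)-\E\{k(Z)|X=x\}-c_k'I^{-1}\dot l(x,y).$$
The limit process $Q$ is generated in two steps. Draw $H\sim N(0,I^{-1})$. Given $H=h$, let $Q$ be the continuous centered Gaussian process with covariance
$$\Sigma_h(s,t)=\E\left\{\psi_{k_s[\sigma^h]}(Z)\,\psi_{k_t[\sigma^h]}(Z)\right\}.$$

We use three assumptions. The first is the usual differentiability of the model and efficiency of $\hat\beta$. The second is that the sets $\{W_\beta\le t\}$ form a Donsker class. The third is that either $W_{\beta_0}(Z)$ has no atoms or the model is analytic in $\beta$.

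\begin{theorem}\label{main}
Under Assumptions \ref{reg}, \ref{don}, and \ref{tie}, the following hold.
\begin{enumerate}[(i)]
\item $Q_n$ converges weakly to $Q$ in $C[0,1]$.
\item $R_n$ converges weakly to $Q$ in $\ell^\infty[0,1]$ if and only if $m_n=o_P(\sqrt n)$. This condition holds if, with probability tending to one, $\hat\beta$ lies in the set of $\beta$ for which $W_\beta(Z)$ has no atoms.
\item If $W_{\beta_0}(Z)$ has a continuous distribution function $G_0$, then $Q$ is Gaussian with covariance
$$\min(s,t)-\E\{\pi_s(X)\pi_t(X)\}-c_s'I^{-1}c_t,$$
where $r=G_0(W_{\beta_0}(Z))$, $\pi_s(X)=\Pr(r\le s|X)$, and $c_s=\E\{1(r\le s)\dot l(Z)\}$.
\end{enumerate}
\end{theorem}

Assumptions \ref{don} and \ref{tie} are weaker than the conditions they replace, and they are nearly automatic for the standard models. Below, $G_\beta$ is the distribution function of $W_\beta(Z)$ when the parameter is $\beta$.

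\begin{proposition}\label{verify}
Suppose that Assumption \ref{reg} holds.
\begin{enumerate}[(i)]
\item Let $r_\beta=G_\beta\circ W_\beta$. Suppose, as in \citet{yang}, that for $\beta$ near $\beta_0$ the density of $r_\beta(Z)$ is uniformly bounded and $r_\beta(z)$ is Lipschitz in $\beta$ uniformly in $z$. Then Assumptions \ref{don} and \ref{tie} hold, $G_0$ is continuous, and $m_n=o_P(\sqrt n)$.
\item For a standard model, Assumptions \ref{don} and \ref{tie} hold at every $\beta_0$ whenever $\E|X|^2<\infty$. If one covariate in $x'\gamma$ has an atomless conditional distribution given the others, then $m_n=o_P(\sqrt n)$, whether or not its coefficient is zero.
\end{enumerate}
\end{proposition}

Thus the normal limit of \citet{yang} is a one-dimensional margin of Theorem \ref{main}(ii)--(iii). The differentiability in Assumption \ref{reg} is not listed among the assumptions of that paper, whose limit is, however, expressed through derivatives of the model.

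\section{Simultaneous Bands}\label{sec:bands}

The law of $Q$ depends on the model and on the ties, so it has to be bounded or simulated. For the simulation, we use Gaussian multipliers as in \citet{lin} and keep the fitted order unchanged.

Define $\hat k_s$ to be $0$ at $s=0$, to be $1(W_{\hat\beta}\le W_i)$ at $s=u_i$, and to be linear in $s$ between these values. Let $\Pn$ be the empirical measure and $\dot l_{\hat\beta}$ the fitted score. Put $\hat I=\Pn\dot l_{\hat\beta}\dot l_{\hat\beta}'$ and
$$\hat\psi_k(x,y)=k(x,y)-\sum_{j}k(x,j)f(j|x,\hat\beta)-(\Pn k\dot l_{\hat\beta})'\hat I^{-1}\dot l_{\hat\beta}(x,y).$$
With independent standard normal variables $\xi_i^b$, compute for $b=1,\ldots,B$
$$Q_n^b(s)=\frac1{\sqrt n}\sum_{i=1}^n\xi_i^b\hat\psi_{\hat k_s}(Z_i),\qquad D_n^b=\sup_s|Q_n^b(s)|,$$
and let $\hat p=(1+\#\{b:D_n^b\ge D_n\})/(B+1)$. No refitting is needed.

The next theorem also covers a standard model with bounded nonrandom covariates and nonsingular information (Assumption \ref{fix}). The design and the true parameter may then change with $n$ in any way, so near ties and weak effects of every order are allowed.

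\begin{theorem}\label{bands}
Suppose either that Assumptions \ref{reg}--\ref{tie} hold and $\Pn|\dot l_{\hat\beta}-\dot l|^2=o_P(1)$, or that Assumption \ref{fix} holds. Fix $B\ge1$ and $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item Every subsequence has a further subsequence along which $(Q_n,Q_n^1,\ldots,Q_n^B)$ converges weakly. Given a random covariance $\Sigma$, the limit consists of i.i.d.\ centered Gaussian processes with covariance $\Sigma$, and $\min(s,t)-st-\Sigma(s,t)$ is nonnegative definite.
\item If $\kappa_\alpha$ is the upper $\alpha$ quantile of the Kolmogorov distribution, then
$$\limsup_n\Pr(D_n>\kappa_\alpha)\le\alpha.$$
\item If $1/D_n^1=O_P(1)$, then $\Pr(\hat p\le\alpha)\to\lfloor\alpha(B+1)\rfloor/(B+1)$.
\item $\sup_s|R_n(s)-Q_n(s)|=o_P(1)$ if and only if $m_n=o_P(\sqrt n)$.
\end{enumerate}
\end{theorem}

By (ii), the band $|\hat r_i-u_i|\le1.36/\sqrt n$, $i=1,\ldots,n$, has asymptotic coverage at least 95\% without any simulation. A related covariance comparison, for a different process with known parameters, appears in \citet{kheifets}. By (iii), replacing $1.36$ by the 50th largest of 999 values $D_n^b$ gives limiting coverage exactly 95\%. The condition in (iii) only excludes a limit that vanishes identically, as in a saturated binary model. The user does not need to know whether ties are present. As in \citet{cavaliere}, the simulation is valid even though its limiting law can be random.

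\section{Examples}\label{sec:examples}

\subsection{A Continuous Covariate without Effect}

Consider logistic regression with an intercept and one covariate $X$, where $X+1$ is standard exponential and the true slope is zero. Let $q=\Pr(Y=0)$ and $s=qv$ with $0<v<1$. Depending on the sign of the slope component of $h$, we have $k_s[\sigma^h]=1(y=0,x\in S)$, where $S$ is the lower or the upper tail of $X$ with probability $v$. Since $X$ has mean zero and variance one,
$$\Sigma_h(s,s)=q(1-q)\left[v(1-v)-\{\E X1(X\in S)\}^2\right].$$
The expectation is $(1-v)\log(1-v)$ for the lower tail and $-v\log v$ for the upper tail. By Theorem \ref{main} and Proposition \ref{verify}(ii), $R_n(q/4)$ converges to the equal mixture of two centered normal laws, with variances approximately $0.141q(1-q)$ and $0.067q(1-q)$. A continuous covariate therefore does not guarantee a normal limit.

\subsection{Replicated Designs}

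\citet{yang} also applied the residuals to a design consisting only of factors. Under Assumption \ref{fix}, $f(0|x,\beta)$ is bounded away from zero, so a covariate vector used $n_1$ times produces a tied group of order $n_1$. Hence $R_n$ and $Q_n$ can agree only if every covariate vector is used $o(\sqrt n)$ times. With heavier replication, the bands remain valid provided tied residuals are plotted at their largest rank $u_i$.

\subsection{Limitation: Oscillating Models}

One might hope that Theorem \ref{main} needs no complexity condition when $\hat\beta$ is the maximum likelihood estimator. This is false, even if both alternatives of Assumption \ref{tie} hold.

\begin{proposition}\label{counter}
There is a one-parameter binary regression model, analytic in $\beta$ and with $W_{\beta_0}(Z)$ atomless, in which the maximum likelihood estimator satisfies Assumption \ref{reg}, but $D_n\to\infty$ and $\sup_sR_n(s)\to\infty$ in probability.
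\end{proposition}

In this model, the remote digits of $\hat\beta$ record individual outcomes, and these digits determine the fitted order.

\section{Conclusion}\label{sec:conc}

We obtained the limit law of the DPIT plot with and without ties, together with a conservative band and an exact band. In practice, one can draw the Kolmogorov band first and compute the multiplier band when the plot stays inside it. Our results concern correctly specified models with a fixed number of parameters. We have not studied power, rates of convergence, or finite-sample accuracy. Weighted limits, which would give narrower bands in the tails of a plot on the normal scale, are also left open.

\appendix
\section{Additional Derivations}\label{sec:add}

We take $f$ to be Borel measurable in $(x,\beta)$. The sets below are then indexed measurably by $(\beta,t)$, so suprema over them are measurable after completion. We write VW for \citet{vw}, and $K$ for constants whose values may change. Put $\hat h=\sqrt n(\hat\beta-\beta_0)$.

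\begin{assumption}\label{reg}
The matrix $I=\E\dot l\dot l'$ is finite and nonsingular, and $\E e_\delta(X)\to0$ as $\delta\downarrow0$, where
$$e_\delta(x)=\sup_{0<|v|\le\delta}\frac1{|v|}\sum_y\left|f(y|x,\beta_0+v)-f(y|x,\beta_0)\{1+v'\dot l(x,y)\}\right|.$$
Moreover, $\hat h=I^{-1}n^{-1/2}\sum_i\dot l(Z_i)+o_P(1)$.
\end{assumption}

In particular, $\E(\dot l|X)=0$, and $W_\beta(Z)$ is almost surely continuous at $\beta_0$.

\begin{assumption}\label{don}
For a neighborhood $\cB$ of $\beta_0$, the class $\cA$ of all sets $\{W_\beta\le t\}$ and $\{W_\beta<t\}$, with $\beta\in\cB$ and $t\in\mathbb R$, is Donsker for the law of $Z$.
\end{assumption}

\begin{assumption}\label{tie}
Either (a) $W_{\beta_0}(Z)$ has no atoms, or (b) $\beta\mapsto W_\beta(z)$ is real analytic on $\cB$ for every $z$.
\end{assumption}

\begin{assumption}[Fixed designs]\label{fix}
The model is standard and the outcomes are independent. The nonrandom covariates and the true parameter $\beta_0$ may depend on $n$, but lie in fixed compact subsets of the covariate and parameter spaces. The average information $I$ has eigenvalues bounded away from zero, and $\hat h$ has the expansion in Assumption \ref{reg}.
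\end{assumption}

We treat the two settings together. Let $\bar P$ be the average of the laws of $Z_1,\ldots,Z_n$, let $Z$ and $\tilde Z$ have law $\bar P$, and write $\|k\|=\bar P|k|$. Under Assumption \ref{fix}, we pass to a subsequence along which $\beta_0$ and $I$ converge, and take $\cB$ to be a small closed box around the limit of $\beta_0$. The first three derivatives of $\log f$ are then bounded by $K(1+y)$, and every moment of $Y$ is bounded. It follows that $e_\delta\le K\delta$ and $\Pn|\dot l_{\hat\beta}-\dot l|^2=o_P(1)$, and that any consistent root of the likelihood equations has the required expansion. Throughout, we work on the event $\hat\beta\in\cB$.

\subsection{Preliminary Lemmas}

Let $\nu_n(k)=n^{-1/2}\sum_i\xi_ik(Z_i)$, with independent standard normal $\xi_i$. We say that $\cA$ has property (E) if its $\|\cdot\|$-covering number at each radius is bounded in $n$ and
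$$\lim_{\delta\downarrow0}\limsup_n\E\sup_{\|1_A-1_{\tilde A}\|\le\delta}|\nu_n(1_A-1_{\tilde A})|=0.$$
In the i.i.d.\ setting, (E) is equivalent to Assumption \ref{don} (VW, Lemma 2.3.11 and Theorem 2.9.2).

\begin{lemma}\label{vc}
For a standard model, (E) holds whenever $\E|X|^2$ is bounded.
\end{lemma}

\begin{proof}
We first show that the Vapnik--Chervonenkis (VC) dimension of $\cA$ on $\{y\le m\}$ is at most $d(m)=K\log(m+e)$. Strict and weak inequalities give the same traces on finite sets. In a cumulative link model, the sets are half-spaces in $x$ for each of finitely many $y$, so the dimension is bounded.

For counts, we follow the method of \citet{karpinski}. In the zero-inflated negative binomial model, let $\varphi=e^\theta$ be the size and $p_0$ the probability of an excess zero. Put $q=\operatorname{logit}^{-1}(x'\gamma-\theta)$, $L=\log(1-q)$, and $w=e^{\varphi L}$. Then
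$$F(y|x,\beta)=p_0+(1-p_0)\,w\sum_{j\le y}\varphi(\varphi+1)\cdots(\varphi+j-1)\,q^j/j!.$$
The functions $\varphi,q,L,w,p_0$ of $\beta$ form a Pfaffian chain: each partial derivative is a polynomial, here of degree at most three, in the function itself and its predecessors. Also, $F$ is a polynomial of degree at most $2y+2$ in the chain. For Poisson models, use the chain $e^{x'\gamma},\exp(-e^{x'\gamma}),p_0$. Without zero inflation, set $p_0=0$.

Khovanskii's theorem states that the common zero set of polynomials of degree $D$ in a Pfaffian chain on Euclidean space has at most polynomially many components in $D$. The polynomial depends only on the dimension and on the length and degree of the chain \citep[Corollary 3.3]{gv}. Hence any $p+1$ or fewer functions $(\beta,t)\mapsto t-F(y_i|x_i,\beta)+\text{constant}$, with $y_i\le m$, have a common zero set with at most $(m+2)^K$ components. By \citet[Theorem 7.6]{anthony}, $N$ such functions then have at most $(m+2)^K(eN)^{p+1}$ sign patterns. This is less than $2^N$ for $N>d(m)$.

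The function $\log^2(y+e)$ is concave and $\E(Y|X)\le e^{X'\gamma}$ in the count models, so $\E d(Y)^2\le K$. Taking $d\ge1$, let $S_j=\{2^j\le d(y)<2^{j+1}\}$, so that $\bar P(S_j)\le K4^{-j}$. Dudley's entropy bound for a VC class, applied conditionally on the data, gives
$$\E\sup_A|\nu_n(1_{A\cap S_j})|\le K\{2^j\bar P(S_j)\}^{1/2}\le K2^{-j/2}.$$
The blocks $j\ge J$ are therefore negligible for large $J$, uniformly in $n$. On the union of the other blocks, $\cA$ is a VC class, so its covering numbers are bounded. By symmetrization, sets within $\bar P$-distance $\delta$ there are uniformly within $\Pn$-distance $\delta+O_P(n^{-1/2})$. Dudley's bound now gives (E).
\end{proof}

Thus (E) holds in both settings. Let $\cF$ consist of the functions $g\circ W_\beta$ with $\beta\in\cB$ and $g:\mathbb R\to[0,1]$ nonincreasing. It contains $\hat k_s$ and $k_s[\sigma_\beta]$. Put $\xi_i^0=1$ and $Q_n^0=Q_n$, and define
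$$\Z_n^b(k)=\frac1{\sqrt n}\sum_i\xi_i^b\psi_k(Z_i),\qquad \hat P_nk=\frac1n\sum_i\sum_yk(X_i,y)f(y|X_i,\hat\beta).$$
The term $j=i$ omitted from \eqref{eq:res} equals $\min(W_i,1)$. Hence $\hat r_i$ depends on $i$ only through $W_i$, and
\begin{align}\label{eq:loo}
|\hat r_i-\hat P_n1(W_{\hat\beta}\le W_i)|\le1/n.
\end{align}

\begin{lemma}\label{expand}
The processes $\sqrt n(\Pn-\bar P)$ and $\Z_n^b$ are asymptotically equicontinuous on $(\cF,\|\cdot\|)$, and
$$\sup_s\left|Q_n^b(s)-\Z_n^b(k_s[\sigma_{\hat\beta}])\right|=o_P(1).$$
The condition on the fitted score is needed only for $b\ge1$.
\end{lemma}

\begin{proof}
Each $k\in\cF$ equals $\int_0^11(k>v)\,dv$, and $\{k>v\}\in\cA$. If $\|k-\tilde k\|\le\delta$, the corresponding level sets are within $\sqrt\delta$, except for a set of $v$ of length at most $\sqrt\delta$. Since (E) also bounds $\E\sup_{\cA}|\nu_n|$, property (E) extends to $\cF$. Symmetrization transfers the equicontinuity to $\sqrt n(\Pn-\bar P)$. Jensen's inequality, given the covariates and the multipliers, transfers it to the functions $\E(k|X)$. Together with $|c_k-c_{\tilde k}|^2\le\|k-\tilde k\|\operatorname{tr}I$, this proves the first assertion. We also obtain $\eta_n=\sup_{\cF}|(\Pn-\bar P)k|=O_P(n^{-1/2})$.

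Truncating $\dot l$ at $M$ and using the contraction principle gives
$$\E\sup_{\cF}\Big|n^{-1}\sum_i\xi_ik(Z_i)\dot l(Z_i)\Big|\le KMn^{-1/2}+K/M.$$
By symmetrization and Jensen's inequality again, uniformly on $\cF$,
\begin{align}\label{eq:ulln}
\Pn k\dot l-c_k,\qquad \frac1n\sum_i\E(k\dot l|X_i)-c_k,\qquad \frac1n\sum_i\xi_i\E(k\dot l|X_i)\qquad\text{are all }o_P(1).
\end{align}
When $|\hat\beta-\beta_0|\le\delta$, the definition of $e_\delta$ gives
$$\Big|\sqrt n\sum_yk(x,y)\{f(y|x,\hat\beta)-f(y|x,\beta_0)\}-\hat h'\E(k\dot l|X=x)\Big|\le|\hat h|e_\delta(x).$$
Average this over the covariates, and use \eqref{eq:ulln} and the expansion of $\hat h$. We get $\sqrt n(\Pn-\hat P_n)k=\Z_n^0(k)+o_P(1)$ uniformly on $\cF$. By \eqref{eq:loo} and linearity, $Q_n(s)=\Z_n^0(\hat k_s)+o_P(1)$ uniformly in $s$.

For $b\ge1$, the same average with weights $\xi_i^b$ shows that replacing the fitted conditional mean in $\hat\psi_k$ by the true one has a uniformly negligible effect. The condition on the fitted score and \eqref{eq:ulln} give $\hat I-I=o_P(1)$ and $\sup_{\cF}|\Pn k\dot l_{\hat\beta}-c_k|=o_P(1)$. A conditional variance calculation gives $\nu_n(\dot l_{\hat\beta}-\dot l)=o_P(1)$. Hence $Q_n^b(s)=\Z_n^b(\hat k_s)+o_P(1)$ as well.

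It remains to compare $\hat k_s$ with $k_s[\sigma_{\hat\beta}]$. Write $W=W_{\hat\beta}$ and $\hat k_s=(1-\lambda)1(W\le w_-)+\lambda1(W\le w)$. Here $w_-<w$ are consecutive observed values, with $w_-=-1$ at the start. The function $\tilde k=1(W<w)+\lambda1(W=w)$ has $\Pn\tilde k=s$, and
$$\|\hat k_s-\tilde k\|\le\bar P(w_-<W<w)\le2\eta_n.$$
Both $\tilde k$ and $k_s[\sigma_{\hat\beta}]$ are nonincreasing in $W$ and lie strictly between 0 and 1 for at most one value of $W$. One of them therefore dominates the other. Since $U_{\sigma_\beta}$ is uniform for each $\beta$, we have $\bar Pk_s[\sigma_{\hat\beta}]=s$. Their distance is thus $|\bar P\tilde k-s|\le\eta_n$, and equicontinuity completes the proof.
\end{proof}

\begin{lemma}\label{order}
Let $U_\sigma$ be uniform, and let $\Delta=\Pr\{\sigma(Z,\tilde Z)\ne\tau(Z,\tilde Z)\}$ for another order $\tau$. Then
$$\E|U_\sigma-U_\tau|\le\Delta,\qquad\sup_s\|k_s[\sigma]-k_s[\tau]\|\le3\sqrt\Delta.$$
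Moreover, $\|k_s[\sigma]-k_t[\sigma]\|=|s-t|$, and $\min(s,t)-st-\E\psi_{k_s[\sigma]}\psi_{k_t[\sigma]}$ is nonnegative definite.
\end{lemma}

\begin{proof}
We have $U_\sigma=(1-V)\Pr(\sigma>0|Z)+V\Pr(\sigma\ge0|Z)$, which gives the first bound. The distance in the second bound is at most
$$\Pr(|U_\sigma-s|\le\sqrt\Delta)+\Pr(|U_\sigma-U_\tau|>\sqrt\Delta)\le3\sqrt\Delta.$$
The functions $k_s[\sigma]$ increase with $s$ and have mean $s$, which gives the identity. Finally, $\psi_{k_s[\sigma]}$ is the orthogonal projection of $1(U_\sigma\le s)-s$ onto the functions of $Z$ that are orthogonal to $\dot l$ and to all functions of $X$. Before projection, the covariance is $\min(s,t)-st$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We claim that, for Lebesgue almost every $h$ and every sequence $h_n\to h$,
\begin{align}\label{eq:signs}
\sigma_{\beta_0+h_n/\sqrt n}(Z,\tilde Z)\to\sigma^h(Z,\tilde Z)\quad\text{almost surely}.
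\end{align}
Under Assumption \ref{tie}(a), $W_{\beta_0}(Z)\ne W_{\beta_0}(\tilde Z)$ almost surely, so continuity gives \eqref{eq:signs} with $\sigma^h=\sigma_{\beta_0}$. Under (b), the function $\phi(\beta)=W_\beta(z)-W_\beta(\tilde z)$ either vanishes near $\beta_0$ or has a lowest nonzero homogeneous Taylor term $T_{z,\tilde z}$, of degree $j\ge0$. In the first case the signs are eventually zero. In the second case,
$$n^{j/2}\phi(\beta_0+h_n/\sqrt n)\to T_{z,\tilde z}(h),$$
so the signs converge to $\sigma^h(z,\tilde z)$ unless $T_{z,\tilde z}(h)=0$. The zero set of a nonzero polynomial is Lebesgue null, and Fubini's theorem proves the claim. By Lemma \ref{order}, $U_{\sigma^h}$ is uniform for these $h$, and
\begin{align}\label{eq:kconv}
\sup_s\|k_s[\sigma_{\beta_0+h_n/\sqrt n}]-k_s[\sigma^h]\|\to0.
\end{align}

Every $\psi_k$ has mean zero and is uncorrelated with $\dot l$. The central limit theorem and Lemma \ref{expand} therefore show that $(\hat h,\Z_n^0,\ldots,\Z_n^B)$ converges weakly to $(H,\Z^0,\ldots,\Z^B)$, whose components are independent. Each $\Z^b$ is a centered Gaussian process with covariance $\E\psi_k\psi_{\tilde k}$. Its paths are uniformly continuous, so it extends to the closure of $\cF$. Since $H$ has a density, \eqref{eq:kconv}, the extended continuous mapping theorem (VW, Theorem 1.11.1), and Lemma \ref{expand} give
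\begin{align}\label{eq:joint}
(Q_n^b)_{b=0}^B\ \text{converges weakly to}\ \big(s\mapsto\Z^b(k_s[\sigma^H])\big)_{b=0}^B.
\end{align}
The limits are continuous by Lemma \ref{order}. Taking $B=0$ proves (i). If $G_0$ is continuous, then $k_s[\sigma^h]=1(r\le s)$ almost surely, and expanding the covariance proves (iii).

For (ii), let $\omega_n$ be the modulus of continuity of $Q_n$ at $\delta_n=D_n/\sqrt n$. Tightness gives $\omega_n=o_P(1)$, and Lemma \ref{expand} gives $Q_n(1)=o_P(1)$ because $\psi_1=0$. Put $v_\pm=s+n^{-1/2}\{Q_n(s)\pm\omega_n\}$. Recall that $\hat r_i=u_i-n^{-1/2}Q_n(u_i)$. Treating the cases $|u_i-s|\le\delta_n$ and $|u_i-s|>\delta_n$ separately, we find
$$u_i\le v_-\ \Longrightarrow\ \hat r_i\le s\ \Longrightarrow\ u_i\le v_+.$$
For $v\in[0,1]$, the proportion of the $u_i$ not exceeding $v$ lies in $[v-m_n/n,v]$. Also, $v_+\ge0$ and $v_-\le1+n^{-1/2}|Q_n(1)|$. Consequently,
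\begin{align}\label{eq:sandwich}
\frac{m_n}{2\sqrt n}\le\sup_s|R_n(s)-Q_n(s)|\le\frac{m_n}{\sqrt n}+\omega_n+|Q_n(1)|.
\end{align}
The lower bound holds because $R_n$, extended by zero to the left of 0, has a jump of at least $m_n/\sqrt n$, whereas $Q_n$ is continuous and starts at 0. The upper bound proves sufficiency in (ii). The same jump proves necessity, since $Q$ is continuous and $Q(0)=0$.

Finally, if $W_\beta(Z)$ has no atoms, then $\{W_\beta<t\}$ and $\{W_\beta\le t\}$ are at distance zero for every $t$. Equicontinuity of $\sqrt n(\Pn-\bar P)$ then shows that $\sqrt n\,\Pn(W_\beta=t)=o_P(1)$, uniformly in $t$ and in such $\beta\in\cB$. \qed

\subsection{Proof of Proposition \ref{verify}}

(i) If $A$ is $\{W_\beta\le t\}$ or $\{W_\beta<t\}$ and $s=G_\beta(t)$, then $\{r_\beta<s\}\subset A\subset\{r_\beta\le s\}$. Let $(\beta^*,s^*)$ be a nearest point to $(\beta,s)$ in a grid of mesh $\epsilon$. The Lipschitz condition places $A$ between the two sets $\{r_{\beta^*}\le s^*\pm K\epsilon\}$, whose probabilities differ by $O(\epsilon)$. There are $O(\epsilon^{-p-1})$ such brackets, so $\cA$ is Donsker (VW, Theorem 2.5.6). An atom of $W_\beta(Z)$ would be an atom of $r_\beta(Z)$, so there are none for $\beta$ near $\beta_0$. Now apply Theorem \ref{main}(ii).

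(ii) The models are analytic, and Lemma \ref{vc} gives Assumption \ref{don}. Let $x_1$ be the conditionally atomless covariate. If $\gamma_1\ne0$, then $x_1\mapsto W_\beta(x,y)$ is analytic and nonconstant. Indeed, it is strictly monotone in a cumulative link model, and in a count model it is below 1 but tends to 1 as $x'\gamma\to-\infty$. Its level sets are thus countable, and $W_\beta(Z)$ has no atoms. Asymptotic normality gives $\Pr(\hat\gamma_1=0)\to0$, and Theorem \ref{main}(ii) applies. \qed

\subsection{Proof of Theorem \ref{bands}}

(i) In the i.i.d.\ setting, this is \eqref{eq:joint} and Lemma \ref{order}. Under Assumption \ref{fix}, the order need not converge, and we show instead that it is determined by a coarse rounding of $\hat h$.

Divide $[-M,M)^p$ into $N^p$ equal cubes $C$. Call $C$ \textit{unstable} for $(z,\tilde z)$ if $\sigma_{\beta_0+h/\sqrt n}(z,\tilde z)$ is not constant over $h\in C$. We claim that, for large $n$ and $y,\tilde y\le m$, at most $K_mN^{p-1}$ cubes are unstable, uniformly in $x$ and $\tilde x$.

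We use Vitushkin's counting argument; see \citet{yomdin}. The function $W_\beta(z)-W_\beta(\tilde z)$ is jointly analytic in $(x,\tilde x,\beta)$, and these variables range over a compact box. Let $S$ be its zero set in $\beta$. By Gabrielov's uniform finiteness theorem \citep{gabrielov,dries}, the intersection of $S$ with any axis-parallel box in $\cB$, of any dimension, has at most $K_m$ components, uniformly in $x$ and $\tilde x$.

If the function vanishes identically, no cube is unstable. Otherwise $S$ is null and meets every unstable cube, once the cubes are mapped to the scale of $\beta$. Cover the grid by a shifted grid of $(N+1)^p$ closed cubes that has no vertex in $S$. For each shifted cube meeting $S$, choose a face of least dimension that meets $S$. This face has dimension at least one, and its relative boundary misses $S$. Its relative interior therefore contains a whole component of the intersection of $S$ with the flat of the grid containing that face. There are $O(N^{p-1})$ such flats of dimension at least one. Each face belongs to at most $2^p$ shifted cubes, and each shifted cube meets at most $2^p$ original cubes. The claim follows.

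Let $\Delta_n(C)$ be the probability that $C$ is unstable for $(Z,\tilde Z)$. Then
$$N^{-p}\sum_C\Delta_n(C)\le2\bar P(Y>m)+K_m/N.$$
Let $\hat C$ be the cube containing $\hat h$, or a fixed cube if there is none. By Lyapunov's theorem, $\hat h$ converges to a normal vector $H$ with bounded density. Hence
$$\limsup_n\E\Delta_n(\hat C)\le\Pr\{H\notin[-M,M)^p\}+KM^p\Big\{2\sup_n\bar P(Y>m)+K_m/N\Big\}.$$
This is arbitrarily small if we choose $M$, then $m$, and then $N$ large. Let $h_C$ be the center of $C$, and put
$$Q_{n,C}^b(s)=\Z_n^b(k_s[\sigma_{\beta_0+h_C/\sqrt n}]).$$
By Lemmas \ref{expand} and \ref{order}, for each $\epsilon>0$ there is a grid such that
\begin{align}\label{eq:round}
\limsup_n\Pr\Big(\max_b\sup_s|Q_n^b(s)-Q_{n,\hat C}^b(s)|>\epsilon\Big)\le\epsilon.
\end{align}

Let $\Gamma$ be the set of centered Gaussian laws on $C[0,1]$ whose covariance is dominated as in the theorem. It is closed, and it is tight because the paths start at zero and their increments have fourth moments at most $3|s-t|^2$. The set $\mathcal M$ of mixtures of $(B+1)$-fold powers of members of $\Gamma$ is therefore weakly compact.

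For a fixed grid, the finitely many processes $Q_{n,C}^b$ are asymptotically equicontinuous in $s$, and their covariances converge along a subsequence. By Lyapunov's theorem, they converge along it, jointly with $\hat h$, to Gaussian processes. These limits are i.i.d.\ over $b$ and independent of $H$, because $\bar P\psi_k\dot l=0$. Their laws lie in $\Gamma$ by Lemma \ref{order}. Since $H$ avoids the boundaries of the cubes, $(Q_{n,\hat C}^b)_b$ has a limit law in $\mathcal M$. A diagonal argument over $\epsilon\downarrow0$, together with \eqref{eq:round} and compactness of $\mathcal M$, proves (i).

(ii) By \citet{anderson}, a centered normal vector gives less mass to a symmetric convex set when its covariance increases. Thus, under each law in $\Gamma$, the supremum norm is stochastically smaller than that of a Brownian bridge. The Kolmogorov distribution is continuous, so (ii) follows from (i) and the portmanteau theorem.

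(iii) The norm of a centered Gaussian element of $C[0,1]$ has no atom in $(0,\infty)$ \citep{tsirelson}, and the hypothesis excludes an atom at zero. In every limit in (i), the $B+1$ norms are therefore exchangeable and almost surely distinct. The rank of the first is uniform, which proves (iii).

(iv) The proof of \eqref{eq:sandwich} applies, since (i) gives tightness. \qed

\subsection{Proof of Proposition \ref{counter}}

Let $X=(J,T)$, where $J$ is a positive integer with $\Pr(J\ge j)=j^{-1/8}$ and $T$ is an independent uniform variable on $(0,1)$. Put $N_j=16^{2^j}$ and $\epsilon_j=N_j^{-3/2}$. For $x=(j,t)$, let
$$\Pr(Y=1|x,\beta)=\mu(x,\beta)=\beta+\epsilon_j(1+\epsilon_jt)\sin(N_j\beta),\qquad \beta\in[1/3,2/3],\quad\beta_0=1/2.$$
The model is analytic in $\beta$, and $W_{\beta_0}(Z)$ has no atoms because $\sin(N_j/2)\ne0$. We have $1/4\le\mu\le3/4$ and $|\partial\mu/\partial\beta-1|\le1/8$. The model is thus identifiable and differentiable in quadratic mean, with a uniformly Lipschitz log-likelihood. The maximum likelihood estimator is consistent, and it is efficient by \citet[Theorem 5.39]{vaart}. Dominated convergence gives the rest of Assumption \ref{reg}.

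Fix $j\ge\log n$ and let $M_j(\beta)=\sum_{i:J_i=j}(Y_i-\beta)$. Let $\ell_j$ be the log-likelihood with the sine terms of all labels $\ge j$ removed. Since $N_j=N_{j-1}^2$, its second derivative is at most $KnN_j^{1/4}$ in absolute value. Since $\epsilon_{j+1}=\epsilon_j^2$, the full log-likelihood is
$$\ell_j(\beta)+\epsilon_j\sin(N_j\beta)\frac{M_j(\beta)}{\beta(1-\beta)}+O(n\epsilon_j^2),$$
uniformly in $\beta$, $j$, and the data.

Write $M_j=M_j(\hat\beta)$, and suppose that $M_j\ne0$ and $|\hat\beta-1/2|<1/10$. Choose $\beta^-\le\hat\beta\le\beta^+$ with $\beta^+-\beta^-=2\pi/N_j$ and $\sin(N_j\beta^\pm)=\operatorname{sign}M_j$. At one of these two points, $\ell_j$ is at least $\ell_j(\hat\beta)-KnN_j^{-7/4}$. The ratio in the display varies by $O(n/N_j)$ between them. As $\hat\beta$ maximizes the likelihood, division by $\epsilon_j$ gives
$$M_j\sin(N_j\hat\beta)\ge|M_j|-KnN_j^{-1/4}.$$
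For large $n$, the last term is below $1/n$ for all $j\ge\log n$. Hence $\sin(N_j\hat\beta)$ has the sign of $M_j$ whenever $|M_j|>1/n$.

The complement of $A=\{W_{\hat\beta}<2-\hat\beta\}$ is $\{y=1,\ \sin(N_j\hat\beta)\le0\}$. Therefore
$$n(\Pn-\hat P_n)1_A=\sum_i1\{\sin(N_{J_i}\hat\beta)\le0\}\{\mu(X_i,\hat\beta)-Y_i\}.$$
The labels below $\log n$ contribute $O_P(\sqrt{n\log n})$, by the Cauchy--Schwarz inequality and $\hat h=O_P(1)$. The remaining labels contribute at least $\sum_{j\ge\log n}\max(-M_j,0)-1-o(1)$.

There are $\{1/2+o_P(1)\}n^{3/4}$ observations with $J_i\ge n^2$ and $Y_i=0$. The probability that some label $\ge n^2$ is repeated is at most $n^2n^{-9/4}n^{-1/4}\to0$. Each of these observations thus has $-M_{J_i}=\hat\beta\ge1/3$. With probability tending to one, it follows that $(\Pn-\hat P_n)1_A\ge n^{-1/4}/10$.

By \eqref{eq:loo}, every observation in $A$ has a residual of at most $\hat P_n1_A+1/n$. The one with the largest $W_i$ has $u_i=\Pn1_A$. Both $D_n$ and $\sup_sR_n(s)$ are therefore at least $n^{1/4}/10-n^{-1/2}$. \qed

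\end{document}
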